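\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Kulikov families]{Gromov-Witten theory and Noether-Lefschetz theory of Kulikov families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After base change, every 1-parameter family of projective $K3$ surfaces has a model with Kulikov fibers. We extend the Gromov-Witten/Noether-Lefschetz correspondence of Maulik and Pandharipande to these models. All genera, all fiber classes of positive degree, and all fibers of Types II and III are allowed. For logarithmic invariants, the correspondence holds without correction. For ordinary invariants, each singular fiber adds a term which depends only on its deformation type. In Type II, we evaluate this term as a sum over partitions.
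\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Kulikov families}\label{fam}
We work over $\C$. A {\em Kulikov family} is a surjective morphism
$$\pi:X\to C$$
from a nonsingular proper algebraic space of dimension 3 to a nonsingular projective curve, together with a line bundle $L$ on $X$, such that:
\begin{enumerate}
\item[(i)] the general fiber is a $K3$ surface, and all fibers are reduced with simple normal crossings,
\item[(ii)] $\omega_{X/C}=\pi^*K$ for a line bundle $K$ on $C$,
\item[(iii)] a positive power of $L$ is the pull-back of a relatively ample bundle by a birational morphism over $C$ which contracts, in each fiber, only finitely many $(-2)$-curves lying in the nonsingular locus of the fiber.
\end{enumerate}
Each fiber is projective, but $X$ need not be. The Kulikov families without singular fibers are the quasi-polarized families of Maulik and Pandharipande \cite{MP}.

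A singular fiber is of {\em Type II}, a chain of surfaces meeting along elliptic curves, or of {\em Type III}, a union of rational surfaces whose dual complex triangulates the sphere \cite{Ku,PP}. Every family of projective $K3$ surfaces over an algebraic curve becomes birational, after a finite base change, to a Kulikov family for a suitable $L$. One takes a semistable minimal model and resolves the rational double points simultaneously, see \cite{Ar,Ka} and \cite[Section 4]{Mau}.

\subsection{Noether-Lefschetz numbers}
Let $\xi\in C$. Let $\mathcal V_\xi$ be the group of classes in the second integral homology of a nearby fiber which are invariant under the monodromy around $\xi$. If $\omega$ generates $K$ near $\xi$, the period
$$p_\beta=\int_\beta\omega,\qquad \beta\in\mathcal V_\xi,$$
is holomorphic at $\xi$. We call $\beta$ {\em generic} if $p_\beta$ vanishes identically. The generic classes form the Picard lattice of the geometric generic fiber. They have finite monodromy and unipotent local monodromy, so they define a local system $\mathcal P$ on all of $C$.

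Let $\gamma\in H_2(X,\Z)$ be a vertical class with $L\cdot\gamma>0$, and let $h\geq0$. Write $\mathcal V_\xi(h,\gamma)$ and $\mathcal P(h,\gamma)$ for the classes of square $2h-2$ with push-forward $\gamma$ in $\mathcal V_\xi$ and in a stalk of $\mathcal P$. Define
\begin{equation}\label{nl}
NL^\pi_{h,\gamma}=\sum_{\xi\in C}\ \sum_{\beta\in\mathcal V_\xi(h,\gamma)\setminus\mathcal P}\ord_\xi(p_\beta)\ -\ |\mathcal P(h,\gamma)|\cdot\deg K.
\end{equation}
If all fibers are nonsingular, the two terms are the isolated and excess parts of the intersection number of \cite[Sections 1.5 and 3.2]{MP}.

\subsection{Invariants}
Let $D\subset X$ be the union of the singular fibers. Let $N^X_{g,\gamma}$ be the connected Gromov-Witten invariants of $X$. Let $N^{\log}_{g,\gamma}$ be the invariants of unmarked stable logarithmic maps to $(X,D)$, see \cite{AC,Ch,GS}. The conventions for non-projective $X$ are given in Section \ref{pieces}. The logarithmic BPS counts are defined by
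$$\sum_{g,\gamma}N^{\log}_{g,\gamma}\,u^{2g-2}v^\gamma=\sum_{g,\gamma}n^{\log}_{g,\gamma}\sum_{k>0}\frac1k\Big(2\sin\frac{ku}2\Big)^{2g-2}v^{k\gamma},$$
where $\gamma$ runs over vertical classes of positive degree.

By the theorem of Pandharipande and Thomas \cite{PT}, the reduced BPS count of a $K3$ surface in a class of positive degree and square $2h-2$ is a number $r_{g,h}$ independent of divisibility. It vanishes for $h<0$ and is given by the Katz-Klemm-Vafa formula
$$\sum_{g,h\geq0}(-1)^gr_{g,h}(y^{\frac12}-y^{-\frac12})^{2g}q^h=\prod_{n\geq1}\frac1{(1-q^n)^{20}(1-yq^n)^2(1-y^{-1}q^n)^2}.$$

\begin{Theorem}\label{one}
For every Kulikov family, every $g\geq0$, and every vertical class $\gamma$ of positive degree,
$$n^{\log}_{g,\gamma}=\sum_{h\geq g}r_{g,h}\cdot NL^\pi_{h,\gamma}.$$
\end{Theorem}

When $D$ is empty, we recover Theorem 1 of \cite{MP}, as simplified by \cite{PT}. The statement is false for semistable models which are not minimal, see Section \ref{minimal}.

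\subsection{Local terms}
By a {\em Kulikov surface}, we mean a singular fiber $Y=\bigcup V_i$ together with the restrictions to $Y$ of the bundles $\oh(V_i)$ and of their canonical sections.

\begin{Theorem}\label{two}
There are rational numbers $\delta_{g,b}(Y)$, for $b\in H_2(Y,\Z)$, which are constant under deformations of the Kulikov surface $Y$ and satisfy
$$N^X_{g,\gamma}=N^{\log}_{g,\gamma}+\sum_{X_\xi\ \mathrm{singular}}\ \sum_{b\mapsto\gamma}\delta_{g,b}(X_\xi)$$
for every Kulikov family and every vertical class $\gamma$ of positive degree.
\end{Theorem}

In particular, the local terms see neither the periods of $Y$ nor the way $Y$ is smoothed.

\subsection{Type II fibers}\label{intro2}
Let $Y$ be of Type II. Let $V$ be a component, and let $\partial V$ be the union of the double curves on $V$. A {\em contact} on $V$ is a pair $c=(E,m)$ of a double curve $E\subset\partial V$ and an integer $m>0$. Let $V^c$ be the other component containing $E$. With $\pt$ the point class of a double curve, define the relative surface integrals
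$$\lan c_0\,|\,c_1,\dots,c_\ell\ran^V_{g,b}=\int_{[\Mb_g(V/\partial V,\,b,\,c_0,\dots,c_\ell)]^{vir}}(-1)^g\lambda_g\prod_{a=1}^\ell\ev_a^*(\pt).$$
The contact points are ordered, and the first is free. The recursion
\begin{equation}\label{rec}
x_{V,c}=m\sum_{g,\,b\neq0,\,\ell}\ \sum_{c_1,\dots,c_\ell}\frac{u^{2g}v^b}{\ell!}\,\lan c\,|\,c_1,\dots,c_\ell\ran^V_{g,b}\prod_{a=1}^\ell x_{V^{c_a},c_a}
\end{equation}
determines, by induction on degree, a series in $u$ and the effective classes of $Y$ for each $V$ and $c=(E,m)$.

Fix a double curve $E=V_+\cap V_-$, and let $k$ be its self-intersection on $V_+$. For $m>0$, write $x_{\pm m}=x_{V_\pm,(E,m)}$. Define
$$W(y)=v^{[E]}y^k\exp\Big(\sum_{m\neq0}\frac{2\sin(mu/2)}{mu}\,x_my^m\Big),$$
$$Z_E=\exp\Big(\sum_{m\neq0}\frac{(-1)^{m-1}x_m}{2mu\sin(mu/2)}\Big)\cdot\sum_\nu\prod_{\square\in\nu}W\big(-e^{iu\,c(\square)}\big).$$
The last sum is over all partitions $\nu$, and $c(\square)$ is the content of a box, its column index minus its row index.

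\begin{Theorem}\label{three}
For every fiber $Y$ of Type II,
$$\sum_{g\geq0}\sum_{b\neq0}\delta_{g,b}(Y)\,u^{2g-2}v^b=\sum_E\log Z_E.$$
\end{Theorem}

For families with only Type II singular fibers, the three Theorems express the ordinary vertical invariants of positive degree through Noether-Lefschetz numbers and integrals on rational and ruled surfaces.

\begin{Corollary}\label{cor}
Let $Y$ be of Type II. If $b\cdot V=0$ for all components $V$, then $\delta_{0,b}(Y)=0$. If $Y$ has a single double curve $E$ and $k=0$, then $\delta_{1,[E]}(Y)=1$.
\end{Corollary}

Hence, Theorem \ref{one} fails for ordinary invariants, even in classes which come from the nonsingular fibers. In Type III, Theorems \ref{one} and \ref{two} hold in full, but we do not obtain a closed formula for $\delta_{g,b}$.

\subsection{Earlier work}
The correspondence of \cite{MP} requires nonsingular fibers, with nodes treated by a double cover. Greer \cite{Gr} proposed an extension to degenerate fibers by means of toroidal compactifications. He carried it out in genus 0 for certain classes in Weierstrass fibrations whose Type II fibers are unions of two rational elliptic surfaces. The modular properties of Noether-Lefschetz divisors on toroidal compactifications were determined in \cite{BZ,EGT}. We do not use them.

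The perturbation of periods in Section \ref{main} comes from \cite{MP}, and non-holomorphic families of $K3$ surfaces appear already in \cite{BL,Lee}. The comparison of virtual classes over a universal target follows the method of \cite{AW}. Section \ref{type2} is modeled on the local/relative correspondence of \cite{GGR} and its higher genus form \cite{BFGW}. There, the theory of the local surface $K_V$ is expressed through $\lambda_g$ integrals on $(V,E)$ and the stationary theory of $E$. In our geometry, curves lie on both sides of $E$, which leads to the recursion \eqref{rec}.

\subsection{Outline}
Periods near a singular fiber are studied in Section \ref{periods}. The local terms are constructed in Section \ref{gw}. Theorems \ref{one} and \ref{two} are proven in Section \ref{main}, and Theorem \ref{three} in Section \ref{type2}.

\section{Noether-Lefschetz numbers}\label{periods}

\subsection{Kulikov degenerations}
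Let $U\subset C$ be a small disk with coordinate $t$ and singular central fiber $Y$. Let $H=H^2(X_t,\Z)=H_2(X_t,\Z)$, and let
$$\spe:H\to H_2(Y,\Z)$$
be the specialization. We use three known results, see \cite{Fr,FS,Sch} and \cite[Sections 3, 4, and 7]{AE}.

\smallskip
\noindent(K1) The logarithm of the monodromy is $\mathsf Nx=\lan x,w\ran e-\lan x,e\ran w$, where $e$ is primitive isotropic and $w\perp e$. In Type II, $w^2=0$, and we let $I$ be the saturation of the rank 2 lattice $\Z e+\Z w$. In Type III, $w^2>0$, and we let $I=\Z e$. The restriction $H^2(Y,\Z)\to H$ has image $\ker\mathsf N$. The classes which vanish on all components of $Y$ have image $I$.

\smallskip
\noindent(K2) A generator of $K$ has cohomology class $\exp(z\mathsf N)\psi(t)$, where $z=\frac{\log t}{2\pi i}$ and $\psi$ is holomorphic, also in any additional parameters. Pairing with $\psi(0)$ embeds $I$ as a discrete subgroup of $\C$. We normalize so that $p_e=1$.

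\smallskip
\noindent(K3) After shrinking $U$, there is a deformation of $X|_U$ through Kulikov degenerations $X^s\to U$, parameterized by a ball $S$, with the following property. If $\beta\in\ker\mathsf N\setminus I$ and $p_\beta(0,0)=0$, then $s\mapsto p_\beta(0,s)$ has nonzero differential at $0$.

\smallskip
In (K3), the central fibers $Y^s$ form the universal $d$-semistable locally trivial deformation of $Y$. The smoothing space is the product of $S$ with one parameter for each connected component of the singular locus, and the stated property is the local Torelli theorem.

By relative duality, the period of a class $c\in H^2(Y,\Z)$ is its image in $R^2\pi_*\oh=K^{-1}$. In particular, $p_c(0)=0$ exactly when $c$ is the class of a line bundle on $Y$.

\subsection{Specialization}
A {\em curve class} on a fiber is an integral combination of classes of curves which has positive degree on some ample class. If $\beta\in\ker\mathsf N$ is the restriction of $c$, then $\spe(\beta)=c\cap[Y]$. This is a curve class when $L\cdot\beta>0$.

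\begin{Lemma}\label{unique}
Let $b$ be a curve class on $Y$. There is at most one $\beta\in\ker\mathsf N$ with $\spe(\beta)=b$ and $p_\beta(0)=0$. In any deformation through Kulikov degenerations, no other class with specialization $b$ has vanishing period on a fiber sufficiently near $Y$.
\end{Lemma}

\begin{proof}
By (K1), the classes with specialization $b$ are orthogonal to $I$, and any two differ by an element of $\Q e+\Q w$. In Type II, they are therefore invariant.

In Type III, write such a class as $\beta=\beta_0+aw+a'e$, where $\beta_0\in\ker\mathsf N\otimes\Q$ is fixed, $a'\in\Q$, and $aw^2\in\Z$. By (K2),
$$p_\beta=\lan\beta_0,\psi\ran+a\big(\lan w,\psi\ran-w^2z\big)+a'.$$
Near $Y$, the function $\psi$ is bounded and $\operatorname{Im}z$ is large. So $\operatorname{Im}p_\beta\neq0$ for all $a\neq0$, on a single neighborhood of $Y$.

In both types, only a coset of $I$ in $\ker\mathsf N$ remains. By (K2), there is a bound $|p_j|\geq c\|j\|$ for $j\in I$, with $c>0$ uniform near $Y$. Hence, at most one member of the coset has period zero at $Y$, and the others have no zeros on a common neighborhood.
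\end{proof}

If the class $\beta$ of Lemma \ref{unique} exists, we call it the {\em lift} of $b$. A lift does not lie in $I$, since $b$ has positive degree. If there is no lift, we call $Y$ {\em $b$-general}. The condition means that no line bundle on $Y$ has $c_1\cap[Y]=b$, so it depends only on $Y$.

\begin{Lemma}\label{general}
Let finitely many curve classes $b$ on $Y$ be given. There are points $s\in S$ arbitrarily near $0$ for which $Y^s$ is $b$-general for all of them, and the germ of $X^s$ deforms, with fixed central fiber, to the germ of a projective Kulikov degeneration over an algebraic curve.
\end{Lemma}

\begin{proof}
Let $A\in H^2(Y,\Z)$ be ample. By (K3), the disjoint hypersurfaces
$$S_n=\{s\ |\ p_A(0,s)=-1/n\}$$
meet any given neighborhood of $0$ for all large $n$. The periods of the lifts cut out a divisor in $S$ with finitely many components near $0$. Choose $s\in S_n$ near $0$ and outside this divisor. By Lemma \ref{unique}, $Y^s$ is $b$-general.

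Let $e_0\in H^2(Y,\Z)$ vanish on the components and restrict to $e$. The class $A'=nA+e_0$ is ample on the components of $Y^s$, and $p_{A'}(0,s)=0$. By the implicit function theorem, there is a holomorphic arc $s(t)$ with $s(0)=s$ and $p_{A'}(t,s(t))=0$. Over this arc, $A'$ is the class of a relatively ample line bundle. Linear interpolation joins the arc to the constant one.

We now have an analytic arc in a Hilbert scheme. Lift it to a resolution of its Zariski closure and truncate its Taylor series in \'etale coordinates. Linear interpolation joins the arc to an algebraic arc with the same 1-jet. All total spaces in the interpolation are nonsingular along $Y^s$, so all are Kulikov degenerations.
\end{proof}

\subsection{Finiteness}\label{finite}
Fix $\gamma$ of positive degree. Consider the classes with push-forward $\gamma$ and vanishing period which are multiples of a class of square at least $-2$. At a given point of $C$, they inject into a hyperbolic lattice containing $L$: the Picard lattice for a nonsingular fiber, and $\ker\mathsf N/I$ for a singular one. Their degree is fixed and their squares are bounded below, so they are finite in number.

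Outside a finite subset of $C$, the morphism $\pi$ is smooth and projective. There, the classes are effective by Riemann-Roch, and the finite type of the relative Hilbert scheme leaves only finitely many non-generic ones, as in \cite[Proposition 1]{MP}. So \eqref{nl} is a finite sum and vanishes for large $h$.

\section{Gromov-Witten theory}\label{gw}

\subsection{Local degrees}\label{degrees}
Let $M$ be a compact, open, and closed set of genus $g$ stable maps to an almost complex 6-manifold, in classes on which $c_1$ vanishes. The virtual class constructions of \cite{FO,LT} assign a rational number $\deg M$. We use their standard properties:
\begin{enumerate}
\item[(D1)] $\deg M$ is additive and depends only on a neighborhood of the images of the maps,
\item[(D2)] $\deg M$ is constant along a path of almost complex structures over which the sets $M$ form a compact, open, and closed family,
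\item[(D3)] for an algebraic target, $\deg M$ is the degree of the algebraic virtual class \cite{Si}.
\end{enumerate}

A symplectic form is needed only for compactness, and fiberwise forms suffice, as in \cite[Section 2.1]{MP}. Embed a fiber $Y$ of $\pi$ in projective space by a class $A$. Extend the embedding to a smooth map on a neighborhood of $Y$ in any deformation. The pull-back of the Fubini-Study form is closed and tames the Zariski tangent spaces of $Y$, hence those of nearby fibers. So Gromov compactness holds for vertical maps of fixed class. Given finitely many classes of positive $L$-degree, we choose $A$ near the ray of $L$. Their negatives are then not effective on nearby fibers.

\subsection{Nonsingular fibers}
Let $R_{g,\beta}$ be the integral of $(-1)^g\lambda_g$ over the reduced virtual class of a $K3$ surface, for a class of positive degree with the square and divisibility of $\beta$. We need two results from \cite[Sections 3.2 and 3.3]{MP}. First, $R_{g,\beta}=0$ unless $\beta$ is a multiple of a class of square at least $-2$. Second, in a holomorphic 1-parameter family, a simple zero of $p_\beta$ at which $\beta$ has positive degree contributes $R_{g,\beta}$ to the theory of the total space.

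A smooth family of $K3$ surfaces over a Riemann surface carries almost complex structures which induce the given structures on the fibers and make the projection holomorphic. These form an affine space, so they can be patched and interpolated. We use only such structures.

\begin{Lemma}\label{winding}
In a smooth family of $K3$ surfaces over a disk, let $p_\beta$ have an isolated zero of index $n\in\Z$ at which $-\beta$ is not effective. The maps of class $\beta$ to that fiber have degree $nR_{g,\beta}$.
\end{Lemma}

\begin{proof}
If $\beta$ is not effective either, there are no maps, and $R_{g,\beta}=0$ by Riemann-Roch. Otherwise, a small disk around the zero maps smoothly to the Kuranishi space of the fiber, a polydisk on which $p_\beta$ is a coordinate. Maps of the disk whose boundary avoids $p_\beta=0$ are classified up to homotopy by the winding number. By (D2), the degree is a function of $n$. The function is additive by (D1), applied to maps whose zeros lie in two disjoint disks. Its value at $1$ is $R_{g,\beta}$.
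\end{proof}

\subsection{Fiber classes}\label{pieces}
The space $\Mb_g(X,\gamma)$ is a disjoint union of {\em pieces} of two kinds.
\begin{enumerate}
\item[(a)] Let $B\to C$ be a connected component of the \'etal\'e space of $\mathcal P$ with push-forward $\gamma$. It is a finite \'etale cover. The piece $M_B$ consists of the maps whose class is an element of $B$ or, over a singular fiber, the specialization of one.
\item[(b)] Let $b\mapsto\gamma$ be a curve class on $X_\xi$ which is not the specialization of a generic class. The piece $M_{\xi,b}$ consists of the maps to $X_\xi$ of class $b$.
\end{enumerate}
By Lemma \ref{unique}, the pieces are disjoint, open, and closed. They are compact by Section \ref{degrees}. For a piece $M$, let $M^{\log}$ be the space of stable logarithmic maps over $M$. The invariants $N^X_{g,\gamma}$ and $N^{\log}_{g,\gamma}$ are the sums of $\deg M$ and $\deg M^{\log}$ over the pieces. If $X$ is not projective, infinitely many pieces may be nonempty. We will see that only finitely many contribute.

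\subsection{Logarithmic maps}
\begin{Lemma}\label{empty}
If $Y$ is $b$-general, there is no unmarked stable logarithmic map of class $b$ with image in $Y$. There is also no predeformable map to an expansion of $Y$ whose class pushes forward to $b$.
\end{Lemma}

\begin{proof}
Let $f$ be such a logarithmic map. We make $f$ transverse by the usual procedure \cite{Ra}. After pull-back to the standard logarithmic point, $f$ tropicalizes to a graph in the cone over the dual complex of $Y$. Since $\oh(Y)$ is trivial, the height function on the graph is harmonic, so is a constant $n$. After increasing $n$, all vertices and crossing points of the image are lattice points of the $n$-th dilation of the dual complex.

The dual complex has dimension at most 2. Hence, its dilation has a unimodular triangulation containing the image in the 1-skeleton. The triangulation defines a Kulikov model, with central fiber $Y'$, of the base change of order $n$. After insertion of rational bridges at the nodes, $f$ lifts to a map $f'$ to $Y'$ whose tropical vertices are vertices of the triangulation. So $f'$ avoids the triple points and meets the double curves only at nodes, with equal contact orders on the two sides. A predeformable map has these properties by definition.

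The image cycle of $f'$ consists of divisors on the components of $Y'$ which avoid the triple points and have equal restrictions to the double curves. It is therefore a Cartier divisor. Its class restricts to an invariant class $\beta$ with $\spe(\beta)=b$. Since $K$ commutes with the base change, $p_\beta(0)=0$. So $b$ has a lift.
\end{proof}

\subsection{Local terms}
Let $V_1,\dots,V_n$ be the components of $D$, with canonical sections $\theta_i$ of $\oh(V_i)$. They define a smooth morphism
$$X\to[\A^1/\mathbb G_m]^n$$
with relative tangent bundle $T_X(-\log D)$. In this subsection, $C$ need not be complete.

Let $\fM$ be the stack of prestable genus $g$ curves with line bundles and sections $(\mathcal L_i,\theta_i)_{i=1}^n$, subject to two open conditions.\footnote{In genus 1, we carry an ordinary marking so that stabilizers are affine, and remove it at the end by the divisor equation.} For each singular fiber $X_\xi$, the product $(\mathcal L_\xi,\theta_\xi)$ of the pairs belonging to $X_\xi$ has degree 0 on every irreducible component. At most one $\theta_\xi$ has a zero. Each $\theta_\xi$ is then nowhere zero or identically zero. So $\fM$ is the union of the open substack $\fM_g$ of prestable curves and the disjoint closed substacks $\fM_\xi=\{\theta_\xi=0\}$.

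The cohomology of the bundles $\mathcal L_i$ gives $\fM$ a perfect obstruction theory over the nonsingular stack of curves with $n$ line bundles. The virtual dimension is $\dim\fM_g$, and the virtual class restricts to the fundamental class of $\fM_g$. Exactly one component of the normal cone meets the preimage of $\fM_g$. Its contribution is a class of dimension $\dim\fM_g$ on the irreducible closure $\fM^0$ of $\fM_g$, so equals $[\fM^0]$. Every other component lies over one $\fM_\xi$. Intersecting these with the zero section, we obtain canonical classes $\zeta_\xi$ on $\fM_\xi$ with
\begin{equation}\label{zeta}
[\fM]^{vir}=[\fM^0]+\sum_\xi\zeta_\xi.
\end{equation}
Near $\fM_\xi$, the bundles belonging to other fibers are trivialized by their sections. So $\zeta_\xi$ is a universal class which does not involve the other fibers.

The morphism $\phi$ from vertical stable maps to $\fM$ has a perfect obstruction theory given by $T_X(-\log D)$. Over $\fM_\xi$, it restricts to a morphism $\phi_Y$ from the space of stable maps to $Y=X_\xi$. Both $\phi_Y$ and its obstruction theory are determined by the smooth morphism
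$$Y\to\{\textstyle\prod\theta_i=0\},$$
that is, by the Kulikov surface $Y$. Using virtual pull-back \cite{Man}, define
$$\delta_{g,b}(Y)=\deg\big(\phi_Y^!\,\zeta_\xi\big)\quad\text{on }\Mb_g(Y,b).$$
For a nonsingular fiber, set $\delta_{g,b}=0$.

Virtual pull-backs commute with Gysin maps, so $\delta_{g,b}$ is constant in algebraic families of Kulikov surfaces. The same is true in analytic families. Indeed, the components have $H^2(\oh)=0$, so their projective embeddings extend locally on the base. The embedded components, gluing maps, line bundles, and sections are parameterized by an algebraic stack, and a connected analytic family stays in one connected component. In particular,
\begin{equation}\label{const}
\delta_{g,b}(Y^s)=\delta_{g,b}(Y)\quad\text{for }s\in S.
\end{equation}

\begin{Proposition}\label{compare}
For every proper piece $M$,
$$\deg M=\deg M^{\log}+\sum\delta_{g,b}(X_\xi),$$
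where the sum is over the pairs with $\Mb_g(X_\xi,b)\subset M$.
\end{Proposition}

\begin{proof}
The tangent triangle of $X\to[\A^1/\mathbb G_m]^n$ shows that the obstruction theories of $M$, $\fM$, and $\phi$ are compatible. Hence, $[M]^{vir}=\phi^![\fM]^{vir}$ by \cite{Man}.

Let $\rho:\fM^{\log}\to\fM$ be the stack of unmarked basic logarithmic maps to $[\A^1/\mathbb G_m]^n$. By \cite{AW}, the stack $\fM^{\log}$ is logarithmically smooth, and
$$M^{\log}=M\times_\fM\fM^{\log},\qquad[M^{\log}]^{vir}=\phi^![\fM^{\log}].$$
The morphism $\rho$ is finite. For stable maps to projective pairs, this is proven in \cite{AC,Ch}. Open subsets of such spaces give a smooth cover of $\fM$: writing each $\mathcal L_i$ as a difference of non-special very ample bundles yields a map to a projective toric variety with $H^1(f^*T(-\log))=0$.

The locus of $\fM^{\log}$ with trivial logarithmic structure is dense. It maps isomorphically to the nonsingular curves in $\fM_g$. So $\rho_*[\fM^{\log}]=[\fM^0]$. We apply $\phi^!$ to \eqref{zeta} and use its compatibility with finite push-forward.
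\end{proof}

\begin{Proposition}\label{germ}
For $s$ as in Lemma \ref{general}, the maps of class $b$ to $Y^s$ form a compact, open, and closed set of maps to $X^s$, of degree $\delta_{g,b}(Y)$. The same holds for the algebraic degeneration of Lemma \ref{general}.
\end{Proposition}

\begin{proof}
By Lemma \ref{unique}, no fiber near $Y^s$ contains a curve with specialization $b$, uniformly along the deformation of Lemma \ref{general}. By (D2) and (D3), we may compute on the algebraic degeneration. There, $M^{\log}$ is empty by Lemma \ref{empty}. The result follows from Proposition \ref{compare} and the deformation invariance of $\delta_{g,b}$.
\end{proof}

\section{Theorems 1 and 2}\label{main}

\subsection{Result}
Both Theorems hold piece by piece. The number $R_{g,\beta}$ is constant for $\beta\in B$, and we denote it by $R_{g,B}$. On a nonsingular fiber, a curve class is its own lift.

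\begin{Proposition}\label{each}
We have
\begin{align}
\deg M_{\xi,b}&=\ord_\xi(p_\beta)\,R_{g,\beta}+\delta_{g,b}(X_\xi),\label{iso}\\
\deg M_B&=-\deg(B/C)\deg(K)\,R_{g,B}+\sum_\xi\sum_{\beta\in B_\xi}\delta_{g,\spe(\beta)}(X_\xi).\label{gen}
\end{align}
In \eqref{iso}, $\beta$ is the lift of $b$, and the first term is absent if there is no lift.
\end{Proposition}

\subsection{Isolated classes}
If $X_\xi$ is nonsingular, \eqref{iso} is Lemma \ref{winding}. If $X_\xi$ is singular and $b$-general, \eqref{iso} follows from Lemma \ref{empty} and Proposition \ref{compare}.

In the remaining case, let $n=\ord_\xi(p_\beta)$. Choose a disk $U$ on whose closure Lemma \ref{unique} applies and $p_\beta$ has no other zero. Deform $X|_U$ to $X^s$, with $s$ very small and as in Lemma \ref{general}. The maps with specialization $b$ stay away from the boundary of $U$, so their total degree is constant by (D2).

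By Rouch\'e's theorem, $p_\beta(\cdot,s)$ has $n$ zeros in $U$ counted with multiplicity. None is at the center. By Lemma \ref{unique}, all maps with specialization $b$ lie over the center or over these zeros, and over the zeros they have class $\beta$. The center contributes $\delta_{g,b}(X_\xi)$ by Proposition \ref{germ}. The zeros contribute $nR_{g,\beta}$ by Lemma \ref{winding}.

\subsection{Generic classes}
To prove \eqref{gen}, we perturb over all of $C$. Around each singular fiber, choose a disk $U_\xi$ on which Lemma \ref{unique} applies to the specializations of the classes in $B_\xi$. Let $C^\circ$ be the complement of smaller concentric open disks.

Over $C^\circ$, the Hodge structures define a section $\sigma$ of the bundle of unpolarized period domains of \cite[Section 1.4]{MP}. By the local Torelli theorem, the Kuranishi families of the fibers live over neighborhoods of the points of $\sigma$. By universality, they glue to a family of $K3$ surfaces over a tubular neighborhood $\mathcal S$ of $\sigma(C^\circ)$. We take $\mathcal S$ small enough for the taming forms of Section \ref{degrees}.

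Over each $U_\xi$, replace $X$ by $X^s$, with $s$ very small and as in Lemma \ref{general}. On an annulus in $U_\xi\cap C^\circ$, the new family is induced by a holomorphic section of $\mathcal S$ near $\sigma$. Extend these sections smoothly over the rest of $C^\circ$, transversally to the divisors $p_\beta=0$ for $\beta\in B$. We obtain an almost complex manifold
$$X'\to C$$
which is integrable near the singular fibers. The same construction along paths from $0$ to the points $s$ joins $X'$ to $X$. By Lemma \ref{unique} and Gromov compactness, the sets $M_B$ form a compact, open, and closed family along the path. So we may compute $\deg M_B$ on $X'$.

Let $K'$ be the Hodge bundle of $X'$. It has the degree of $K$. The periods $p_\beta$ form a section of the pull-back of $(K')^{-1}$ to $B$. The zeros are isolated, avoid the singular fibers, and have total index
$$-\deg(B/C)\deg(K).$$
By Lemma \ref{winding}, they contribute the first term of \eqref{gen}. All other maps lie in the singular fibers and contribute the second term by Proposition \ref{germ}. Proposition \ref{each} is proven. \qed

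\subsection{Proof of the Theorems}
By Proposition \ref{compare}, the first terms of \eqref{iso} and \eqref{gen} are the logarithmic degrees of the pieces. By Section \ref{finite}, only finitely many are nonzero for each $\gamma$. Therefore,
$$\sum_{g,\gamma}N^{\log}_{g,\gamma}\,u^{2g-2}v^\gamma=\sum_\beta\mu(\beta)\sum_gR_{g,\beta}\,u^{2g-2}v^{\beta}.$$
Here, $\beta$ has positive degree and runs over the non-generic classes in all $\mathcal V_\xi$, with $\mu(\beta)=\ord_\xi(p_\beta)$, and over one stalk of $\mathcal P$, with $\mu(\beta)=-\deg K$. Since $\mu(k\beta)=\mu(\beta)$, passing to BPS counts replaces $R_{g,\beta}$ by $r_{g,h}$, where $\beta^2=2h-2$. As $r_{g,h}=0$ for $h<g$, we obtain Theorem \ref{one}.

Theorem \ref{two} is the sum of Proposition \ref{compare} over the pieces. We must only check that $\delta_{g,b}(Y)\neq0$ for finitely many $b$ of each $L$-degree. Choose $s\in S$ very general. By (K3), no invariant class outside $I$ has period zero on $Y^s$. Every irreducible curve $\Gamma$ on a component of $Y^s$ specializes numerically to an effective divisor on a component of $Y$, so $L\cdot\Gamma\geq0$.

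If $L\cdot\Gamma=0$, that divisor is supported on the contracted $(-2)$-curves. Then $\Gamma$ is not a double curve, is disjoint from the double curves, and has negative square. It is a Cartier divisor on $Y^s$ with class outside $I$, a contradiction. Since $L$ has positive square on each component, it is numerically ample there. Hence, $Y^s$ has finitely many effective classes of each degree, and we conclude by \eqref{const}. \qed

\subsection{Minimality}\label{minimal}
Theorem \ref{one} does not extend to arbitrary semistable models. Let $\Gamma$ be a $(-2)$-curve of positive degree in a nonsingular fiber, at a simple zero of its period. Its normal bundle in $X$ is $\oh(-1)^{\oplus2}$. Blow up $\Gamma$ and add the new reducible fiber to $D$. The periods are unchanged. A curve in the new fiber which pushes forward to $[\Gamma]$ lies in the exceptional quadric and meets it negatively. No unmarked logarithmic map has such a class. So the genus 0 contribution of $[\Gamma]$ drops from 1 to 0.

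\section{Type II fibers}\label{type2}

\subsection{Degeneration}
Fix a nonzero effective class $b$ on $Y$. We compare the coefficients of $v^b$ in Theorem \ref{three}. Both are deformation invariant. By Lemma \ref{general}, we may assume $Y$ is $b$-general and is the only singular fiber of a projective Kulikov degeneration $X\to\Delta$ over an affine curve. Let $\tau$ be an \'etale coordinate on $\Delta$ which vanishes only at $Y$.

Make the base change $\tau=s\cdot t\cdot s$ and take the standard resolution $X[2]$ of J. Li \cite{Li}. We obtain a nonsingular 4-fold $\mathcal W$, in which each double curve is replaced by three, with local equations
$$x_1y_1=s,\qquad x_2y_2=t,\qquad x_3y_3=s.$$
The fibers of $\mathcal W\to\A^1_s$ over $s\neq0$ are isomorphic to $X$. The special fiber is
$$\mathcal W_0=\bigcup_V\,(V\times\A^1)\ \cup\ \bigcup_EP_E,$$
glued along divisors $E\times\A^1$, where $\A^1$ has coordinate $t$.

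Let $\mathcal N$ be the normal bundle of $E$ in $V_+$. The general fiber of $P_E\to\A^1$ is the ruled surface $Q=\mathbb P(\mathcal N\oplus\oh)$. The central fiber is a union $Q_+\cup Q_-$ of two copies, with $Q_\pm$ adjacent to $V_\pm$. They meet along a {\em central curve} $E$ with normal bundle $\mathcal N\oplus\mathcal N^{-1}$, the first summand being tangent to $Q_+$.

Consider Li's space of maps to $\mathcal W/\A^1_s$, and within it the maps over $t=0$ with push-forward $b$. They form a closed subset, proper over $\A^1_s$. The subset is also open: nearby maps with $t\neq0$ are excluded by Lemma \ref{unique} if $s\neq0$, and by Lemma \ref{empty} if $s=0$. By Proposition \ref{germ}, the degree over $s\neq0$ is $\delta_{g,b}(Y)$.

At $s=0$, we apply the cycle form of the degeneration formula \cite{Li,AF}. The result is a sum over connected bipartite graphs, weighted by the inverse order of their automorphism groups. Each term is the degree of a class on a proper space. We compute it by localization for a $\C^*$-action on $\mathcal W_0$ which scales $\A^1$ with tangent weight $\epsilon$ and acts trivially on the surfaces $V$. A vertex contributes a connected equivariant relative invariant. An edge of contact order $m$ contributes
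\begin{equation}\label{edge}
m\epsilon\,\big(1\otimes\pt+\pt\otimes1+\text{odd}\otimes\text{odd}\big),
\end{equation}
which is $m$ times the diagonal class of $E\times\A^1$.

\subsection{Trees}\label{trees}
We will use two vanishings repeatedly.

\smallskip
\noindent(V1) For relative maps of fixed class to $V$ or $Q$ with $\ell\geq1$ contacts, the evaluation to the product of the $\ell$ double curves is not surjective. On a rational surface, the linear equivalence class of the contact divisor is fixed. On an elliptic ruled surface, the class of the difference of the two contact divisors is fixed. The latter also holds for predeformable maps to chains of ruled surfaces.

\smallskip
\noindent(V2) Consider connected relative or rubber maps to a $\mathbb P^1$-bundle over $E$, with $\lambda_g$ inserted. If the degree over $E$ is positive, the holomorphic 1-form of $E$ gives a nowhere vanishing section of the Hodge bundle, so $\lambda_g=0$. If the degree is zero, the virtual class is divisible by $\lambda_g$, and $\lambda_g^2=0$ for $g>0$. So only genus 0 maps to fibers contribute. They admit at most one insertion of $\pt$.

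\smallskip
A vertex with $\ell$ half-edges has a moduli space of virtual dimension $\ell$ which is proper over $\A^1$. Let $a\leq\ell$ be the total complex degree of its insertions. The push-forward to $\A^1$ has codimension $a-\ell+1$. So the vertex vanishes unless it is of one of two kinds.
\begin{enumerate}
\item[(a)] An {\em ordinary} vertex has $a=\ell-1$. Its value is $1/\epsilon$ times the integral of $(-1)^g\lambda_g$ and the insertions for the general fiber, $V$ or $Q$.
\item[(b)] A {\em stationary} vertex has $a=\ell$, so all insertions are $\pt$.
\end{enumerate}
Stationary vertices on $V\times\A^1$ vanish by (V1) if $\ell>0$, and by Lemma \ref{empty} if $\ell=0$.

If the graph has $n$ edges, then $\sum a=n$ and $\sum\ell=2n$. So there are exactly $n$ ordinary vertices. Since the graph is connected, either it has one loop and only ordinary vertices, or it is a tree with exactly one stationary vertex.

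In the first case, the contribution is unchanged when each $P_E$ is replaced by $Q\times\A^1$. The glued moduli space is then empty by Lemma \ref{empty}. These graphs contribute zero.

In the second case, root the tree at the stationary vertex. By \eqref{edge} and induction from the root, each ordinary vertex has the insertion $1$ toward the root and $\pt$ elsewhere. By (V2), an ordinary vertex on $P_E$ is a totally ramified genus 0 cover of a fiber with two contacts. Its value $1/(m\epsilon)$ cancels the factor of one adjacent edge. The $1/\epsilon$ of a vertex on $V\times\A^1$ cancels the $\epsilon$ of the edge toward the root.

Hence, the sum over all branches which reach the root from $V$ with contact $c$, including the connecting edge, satisfies \eqref{rec} and equals $x_{V,c}$. We conclude that $\delta_{g,b}(Y)$ is the coefficient of $u^{2g-2}v^b$ in $\sum_E\mathsf S_E$, where
\begin{equation}\label{SE}
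\mathsf S_E=\sum_{g,d,\ell}\ \sum_{m_1,\dots,m_\ell\neq0}\frac{u^{2g-2}v^{d[E]}}{\ell!}\,\lan m_1,\dots,m_\ell\ran^{P_E}_{g,d}\ x_{m_1}\cdots x_{m_\ell}.
\end{equation}
The bracket is the stationary vertex of degree $d$ over $E$, with $(d,\ell)\neq(0,0)$. The $a$-th contact has order $|m_a|$ and lies on the side given by the sign of $m_a$.

\subsection{The stationary vertex}
Write $\lan\ \ran^E_{g,d}$ for the connected invariants of the elliptic curve, with the unstable convention $\lan\tau_{-2}(\pt)\ran^E_{0,0}=1$.

\begin{Proposition}\label{vertex}
The brackets which occur in the coefficient of $v^b$ are
$$\lan m_1,\dots,m_\ell\ran^{P_E}_{g,d}=(-1)^{g-1+dk}\Big\lan e^{k\tau_1(\pt)}\prod_{a=1}^\ell\frac{(-1)^{m_a}\,\pt}{1-m_a\psi_a}\Big\ran^E_{g,d}.$$
\end{Proposition}

\begin{proof}
The 3-fold $P_E$ is a toric surface bundle over $E$. Let the 2-dimensional torus have weights $t_1,t_2$ on $\mathcal N,\mathcal N^{-1}$ along the central curve. The weight on $\A^1$ is $\epsilon=t_1+t_2$. By (V1), or by Lemma \ref{empty} if $\ell=0$, the maps satisfying general point conditions lie over $t=0$ and form a proper space. So the bracket is independent of the weights. We apply relative localization \cite{GV} and let $\epsilon\to0$.

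A fixed map has three kinds of parts: connected components of the preimage of the central curve, totally ramified covers of fibers of $Q_\pm$, and connected components of rubber maps over the two relative divisors. Their behavior at $\epsilon=0$ is as follows.
\begin{enumerate}
\item[(i)] A central part is regular, with one exception. A node joining covers of equal degree $m$ on opposite sides has smoothing weight $\epsilon/m$ and gives a simple pole.
\item[(ii)] The fiber covers and the smoothings of the target are regular.
\item[(iii)] A rubber component of genus $j$ gives $c_j(\mathbb E^*\otimes\epsilon)/\epsilon$, and a factor $\epsilon$ for each fiber cover attached to it.
\end{enumerate}
Let $G$ be the connected graph whose vertices are the central parts and rubber components, and whose edges are the fiber covers joining them. Let $r$ count the central parts other than the exceptional nodes. The contribution has order at least
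$$h_1(G)-1+r$$
in $\epsilon$. If $r=0$, the maps are predeformable along the central curve, and the contribution is identically zero by (V1) or Lemma \ref{empty}. So only trees with $r=1$ survive the limit, and each rubber component then carries its top Hodge class.

By (V2), all rubber components have genus 0 and degree 0 over $E$. Each branch leaving the regular central part lies over a single point of $E$, so contains at most one relative marking. Every rubber component carries a relative marking, and a second fiber cover attached to it would lead to another marking. So every rubber component is a trivial cylinder, which stability forbids. Hence, the target is not expanded. The only surviving locus has one central part, with $\ell$ fiber covers attached.

Set $t_1=1$ and $t_2=-1$. A cover of degree $m$ in $Q_+$, with its node, automorphisms, and insertion, contributes
$$\frac1m\cdot\frac{m^m}{m!\,t_1^m}\cdot\prod_{j=1}^{m-1}\Big(t_2+\frac{jt_1}m\Big)\cdot\frac{t_1t_2\,\pt}{t_1/m-\psi}=\frac{(-1)^m\,\pt}{1-m\psi}.$$
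The Chern class of $\mathcal N$ drops out because $\pt^2=0$. On $Q_-$, the weights are exchanged, which replaces $m$ by $-m$ on the right.

Let $\varpi$ be the universal curve over $\Mb_{g,\ell}(E,d)$, and let $\mathcal F_\pm=R\varpi_*f^*\mathcal N^{\pm1}$. The ranks are $\pm dk+1-g$. The central part contributes
$$(-1)^{g-1+dk}\exp\Big(\sum_{j\geq1}(-1)^j(j-1)!\,\big(\mathrm{ch}_j\mathcal F_++(-1)^j\mathrm{ch}_j\mathcal F_-\big)\Big).$$
By Grothendieck-Riemann-Roch,
$$\mathrm{ch}_j\mathcal F_\pm=\varpi_*\big(\mathrm{Td}_{j+1}\pm k\,f^*\pt\cdot\mathrm{Td}_j\big).$$
The only odd term of the Todd class of a family of nodal curves is $\mathrm{Td}_1=-\frac12c_1(\omega_\varpi)$. So the exponent reduces to
$$k\,\varpi_*\big(c_1(\omega_\varpi)\cdot f^*\pt\big).$$
Its powers may be replaced by insertions of $k\tau_1(\pt)$. The corrections are supported where two markings have the same image in $E$, and vanish since every marking carries $\pt$.
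\end{proof}

\subsection{Proof of Theorem 3}
Okounkov and Pandharipande \cite{OP} computed the disconnected stationary invariants of $E$. In degree $d$, one sums over partitions $\nu$ of $d$ and replaces each insertion $\sum_{j\geq-2}z^{j+1}\tau_j(\pt)$ by
$$\mathbf e(\nu,z)=\sum_{n\geq1}e^{z(\nu_n-n+\frac12)}=\frac1{2\sinh(z/2)}+2\sinh(z/2)\sum_{\square\in\nu}e^{zc(\square)}.$$
In particular, $\tau_1(\pt)$ is replaced by $\sum_\square c(\square)$.

A connected invariant $\lan\prod\tau_{j_a}(\pt)\ran^E_{g,d}$ vanishes unless $\sum j_a=2g-2$. So the factor $(-1)^{g-1}u^{2g-2}$ is obtained by weighting $\tau_j(\pt)$ by $(iu)^j$. By Proposition \ref{vertex}, we may replace $\mathsf S_E$ by
$$\log\sum_\nu\big((-1)^kv^{[E]}\big)^{|\nu|}\exp\Big(iku\sum_{\square\in\nu}c(\square)+\sum_{m\neq0}(-1)^mx_m\frac{\mathbf e(\nu,imu)}{imu}\Big).$$
Substituting the second expression for $\mathbf e$, we obtain $\log Z_E$. \qed

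\subsection{Proof of Corollary 1}
The sum over partitions contains no negative powers of $u$. The genus 0 part of Theorem \ref{three} is therefore
$$\sum_b\delta_{0,b}(Y)\,v^b=\sum_V\sum_{c=(E,m)}\frac{(-1)^{m-1}}{m^2}\,x_{V,c}\big|_{u=0}.$$
By induction in \eqref{rec}, every class $b$ occurring in $x_{V,c}$ has degree $-m$ on $V$, degree $m$ on $V^c$, and degree 0 on the other components. The first claim follows.

Now let $E$ be the only double curve, with $k=0$. The class $[E]$ has degree 0 on both components, so does not occur in any $x_m$. The only term of class $[E]$ in $\log Z_E$ comes from the partition with one box and equals $v^{[E]}$. Hence, $\delta_{1,[E]}(Y)=1$. \qed

\smallskip
In the Weierstrass families of \cite{Gr}, with nodal fibers resolved on a double cover, $[E]$ is the class of the elliptic fiber. Each Type II fiber then adds 1 to the difference $N^X_{1,[E]}-N^{\log}_{1,[E]}$.

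\end{document}
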